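\documentclass[12pt,leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRR}{\mathbb{R}^3}
\newcommand{\TTT}{\mathbb{T}^3}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Izero}{\mathcal{M}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{Step #1.}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of droplet splitting under confinement]{A short proof of droplet splitting in a confined nonlocal isoperimetric problem}
\author{Claude}
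\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alama, Bronsard, Choksi and Topaloglu described the minimizers of a confined nonlocal isoperimetric energy on the three-torus as the droplet size $\eta$ tends to zero. If the liquid drop problem has a minimizer of the prescribed mass, a single droplet forms. Otherwise finitely many droplets settle at distances of order $\eta^{1/3}$, in a pattern which minimizes a discrete energy. We give a short proof of their theorem from textbook properties of the perimeter. It uses no concentration-compactness, no regularity theory and no outside result on the liquid drop problem. The main observation is that a missing volume $\delta$ can be restored by adding one ball, at a perimeter cost $O(\delta^{3/4})$ which is uniform in $\eta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives a new proof of the main theorem of Alama, Bronsard, Choksi and Topaloglu \cite{ABCT} on a nonlocal isoperimetric energy with confinement. The energy models a diblock copolymer whose minority phase is attracted by fixed nanoparticles. Its derivation can be found in the appendix of \cite{ABCT}.

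Let $\TTT=\RRR/\mathbb{Z}^3$ and fix $M>0$. For small $\eta>0$, call $v\in BV(\TTT;\{0,\eta^{-3}\})$ \emph{admissible} if $\int_{\TTT}v\,dx=M$, and set
\[
\E_\eta(v):=\eta\int_{\TTT}|\nabla v|+\eta\,\|v-M\|^2_{H^{-1}(\TTT)}-\int_{\TTT}\rho\, v\,dx .
\]
The squared norm equals $\iint G(x-y)v(x)v(y)\,dx\,dy$, where $G$ is the periodic Green's function of $-\Delta$ with mean zero. On any torus we write $|x|$ for the distance from $x$ to the origin, and we regard points near the origin as points of $\RRR$. Since $G$ differs from the Newtonian kernel by a smooth function near $0$, and is smooth elsewhere,
\begin{equation}\label{eq:green}
\Big|G(x)-\frac1{4\pi|x|}\Big|\leq C\qquad\text{on }\TTT\setminus\{0\}.
\end{equation}
The hypotheses on the density $\rho$ are those of \cite{ABCT}:
\begin{itemize}
\item[(H1)] $\rho$ is continuous and nonnegative.
\item[(H2)] Its maximum $\rho_{\max}$ is attained at the origin and nowhere else.
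\item[(H3)] $\rho$ is $C^2$ near the origin, and $\rho_{\max}-\rho(x)=q(x)+o(|x|^2)$ as $x\to0$, with $q$ a positive definite quadratic form.
\end{itemize}

\subsection*{Droplet splitting}
Two limit problems govern the minimizers. The shape of a droplet is decided by Gamow's liquid drop problem,
\[
e_0(m):=\inf\{\cG(Z):Z\subset\RRR,\ |Z|=m\},\qquad
\cG(Z):=P(Z)+\int_Z\int_Z\frac{dx\,dy}{4\pi|x-y|},
\]
where $P$ is the perimeter. Let $\Izero$ be the set of $m>0$ for which this infimum is attained. The positions of droplets with masses $m^1,\dots,m^n$ are decided by
\[
\F_{m^1,\dots,m^n}(p_1,\dots,p_n):=\sum_{i=1}^n m^iq(p_i)+\sum_{i\neq j}\frac{m^im^j}{4\pi|p_i-p_j|},
\]
defined for distinct points of $\RRR$. Droplets at distance $d$ from the origin and from each other pay about $d^2$ for confinement and $\eta/d$ for repulsion. This suggests the length scale $\eta^{1/3}$ and the energy scale $\eta^{2/3}$.

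The following is \cite[Theorem 1.2]{ABCT}. We write $\eta^{-3}\chi_{y+\eta Z}$ for the function $\eta^{-3}\chi_Z((\,\cdot-y)/\eta)$, viewed on $\TTT$.

\begin{theorem}[Alama--Bronsard--Choksi--Topaloglu]\label{thm:main}
Assume {\rm(H1)--(H3)}. For each small $\eta>0$, let $v_\eta$ minimize $\E_\eta$ among admissible functions.
\begin{itemize}
\item[(i)] Given $r>0$, the support of $v_\eta$ lies in $B_r(0)$ once $\eta$ is small enough.
\item[(ii)] Suppose $M\in\Izero$. Along a subsequence of any sequence $\eta\to0$, one can find a minimizer $\Omega$ for $e_0(M)$ and points $y_\eta$ with $|y_\eta|\leq C\eta^{1/2}$ such that
\[
v_\eta-\eta^{-3}\chi_{y_\eta+\eta\Omega}\longrightarrow0\quad\text{in }L^1(\TTT).
\]
\item[(iii)] Suppose $M\notin\Izero$. Along a subsequence of any sequence $\eta\to0$, one can find $n\geq2$, masses $m^1,\dots,m^n\in\Izero$ with sum $M$, minimizers $\Omega_i$ for $e_0(m^i)$, and distinct points $x^1_\eta,\dots,x^n_\eta$ such that
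\begin{gather*}
v_\eta-\sum_{i=1}^n\eta^{-3}\chi_{x^i_\eta+\eta\Omega_i}\longrightarrow0\quad\text{in }L^1(\TTT),
\qquad \eta^{-1/3}x^i_\eta\longrightarrow x_i\in\RRR,\\
\E_\eta(v_\eta)=e_0(M)-M\rho_{\max}+\eta^{2/3}\,\F_{m^1,\dots,m^n}(x_1,\dots,x_n)+o(\eta^{2/3}).
\end{gather*}
The points $x_1,\dots,x_n$ are distinct and minimize $\F_{m^1,\dots,m^n}$.
\end{itemize}
\end{theorem}

\begin{remark}
Chodosh and Gianocca \cite{CG} have recently shown that all minimizers for $e_0$ are balls, and that $\Izero=(0,m_*]$, where $m_*=10\pi(2-2^{2/3})/(2^{2/3}-1)$ in the present normalization. This identifies the sets in Theorem~\ref{thm:main}. We do not use their result.
\end{remark}

The difficulty in Theorem~\ref{thm:main} is to cut $v_\eta$ into droplets with an energy error below $\eta^{2/3}$. The proof in \cite{ABCT} starts from the $\Gamma$-limit of Choksi and Peletier \cite{CP} and iterates the compactness lemma of Frank and Lieb \cite{FL}. This gives countably many droplets and a remainder of size $o(1)$. The minimality of small balls \cite{KM} shows that the droplets are finite in number. The remainder is then removed by a uniform penalization of the mass constraint and the regularity theory of almost minimal sets. A similar scheme is followed in \cite{ABCT2}.

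Here we first prove that, after blowing up by $1/\eta$, every unit ball centered on the support of a minimizer contains a fixed amount of mass. A bounded number of balls then covers the support, so there is no remainder to remove. The rest of the proof is one energy expansion, applied to the minimizer and to its competitors.

Covering arguments based on density estimates are well known for this class of problems. See Kn\"upfer and Muratov \cite{KM}, Lu and Otto \cite{LO}, and Candau-Tilh and Goldman \cite{CTG}. Closest to our setting is the work of Kn\"upfer, Muratov and Novaga \cite{KMN}, who bound the volumes and diameters of droplets on large tori without confinement. Density estimates under a volume constraint are also part of the regularity theory of Gonzalez, Massari and Tamanini \cite{GMT}, Rigot \cite{Ri} and Xia \cite{Xia}. What we add is a proof which takes under a page and has uniform constants from the outset.

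The obstacle in such a proof is to give back the volume $\delta$ removed in a comparison. Dilations are not available on the torus. Flows of vector fields cost $O(\delta)$, but with a constant that depends on the set, and this is why \cite{ABCT} needs compactness first. A cost $O(\delta^{3/4})$ is just as good, because $3/4>2/3$, and we obtain it by adding a ball whose center is found by averaging. The perimeter estimate for adding a ball goes back at least to \cite{GMT}, and is the ``deformation property'' of \cite{APPV}. Volume corrections of cost $\delta^\beta$ with $\beta<1$ were used for weighted perimeters by Cinti and Pratelli \cite{CiPr}. The trial configurations in Section~\ref{sec:bounds} are those of \cite{ABCT}.

Section~\ref{sec:density} contains the density estimate, and Section~\ref{sec:structure} the resulting decomposition into droplets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}. Section~\ref{sec:further} records two sharper conclusions and treats degenerate maxima.

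\section{A uniform density estimate}\label{sec:density}

Let $R_M$ be the radius of a Euclidean ball of volume $M$. In this section $X$ is either $\RRR$ or a torus $\RRR/\ell\mathbb{Z}^3$ with $\ell\geq4(R_M+1)$, so that balls of radius at most $R_M+1$ are Euclidean. Sets are identified up to null sets. We use the following facts about sets $E,F$ of finite volume and finite perimeter; see \cite[Chapters 12--15]{Maggi} and \cite[Chapter 3]{AFP}.
\begin{itemize}
\item[(P1)] In $\RRR$, $P(E)\geq(36\pi)^{1/3}|E|^{2/3}$, with equality for balls.
\item[(P2)] $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$.
\item[(P3)] $|E\triangle(E+h)|\leq|h|\,P(E)$ for $h\in\RRR$.
\item[(P4)] The function $\mu(t)=|E\cap B_t(x)|$ is $4\pi$-Lipschitz on $[0,1]$, and for almost every $t\in(0,1)$,
\[
P(E\cap B_t(x))+P(E\setminus B_t(x))=P(E)+2\mu'(t).
\]
\item[(P5)] A sequence of subsets of a fixed ball in $\RRR$ with bounded perimeters has an $L^1$-convergent subsequence, and $P$ is lower semicontinuous in $L^1$.
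\end{itemize}

The support of a set $A$ consists of the points $x$ such that $|A\cap B_t(x)|>0$ for all $t>0$. It contains almost every point of $A$.

\begin{lemma}\label{lem:density}
Let $A\subset X$ satisfy $|A|=M$, $P(A)\leq\Lambda$, and
\begin{equation}\label{eq:quasi}
P(A)\leq P(A')+\Lambda|A\triangle A'|\qquad\text{whenever }|A'|=M.
\end{equation}
Then there is $c_0>0$, depending only on $M$ and $\Lambda$, such that $|A\cap B_1(x)|\geq c_0$ for every $x\in\supp A$. Consequently, $A$ is covered by at most $M/c_0$ balls of radius $2$ centered in $\supp A$.
\end{lemma}

The competitors for \eqref{eq:quasi} come from the next lemma, which holds for arbitrary sets.

\begin{lemma}\label{lem:refill}
Given $L>0$, there are $\delta_0,C_0>0$, depending only on $M$ and $L$, with the following property. If $F\subset X$ has $P(F)\leq L$ and $|F|=M-\delta$ with $0<\delta\leq\delta_0$, then some ball $B$ satisfies
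\[
|F\cup B|=M\qquad\text{and}\qquad P(F\cup B)\leq P(F)+C_0\,\delta^{3/4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:refill}]
Put $K=8\pi L/(3M)$, $\delta_0=\min\{M/2,KR_M^4\}$ and $r=(\delta/K)^{1/4}$. Then $r\leq R_M$ and $|F|\geq M/2$. By Fubini's theorem and (P3),
\[
\int_F|B_r(x)\setminus F|\,dx=\int_{|h|<r}|F\setminus(F-h)|\,dh\leq\frac{4\pi}{3}r^4L=\frac M2\,\delta\leq|F|\,\delta .
\]
Hence $|B_r(x)\setminus F|\leq\delta$ for some $x$. On the other hand, $|B_{R_M}(x)\setminus F|\geq M-|F|=\delta$. By continuity there is $s\in[r,R_M]$ such that $B=B_s(x)$ satisfies $|B\setminus F|=\delta$, that is, $|F\cup B|=M$.

By (P1),
\[
P(F\cap B)\geq P(B)\Big(\frac{|F\cap B|}{|B|}\Big)^{2/3}\geq P(B)\,\frac{|F\cap B|}{|B|}.
\]
Therefore (P2) gives
\[
P(F\cup B)-P(F)\leq P(B)-P(F\cap B)\leq\frac{P(B)}{|B|}\,|B\setminus F|=\frac{3\delta}{s}\leq3K^{1/4}\delta^{3/4}.\qedhere
\]
\end{proof}

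\begin{proof}[Proof of Lemma~\ref{lem:density}]
Take $\delta_0,C_0$ from Lemma~\ref{lem:refill} with $L=\Lambda+8\pi$. Choose $c_0\leq\min\{\delta_0,1/8\}$ so small that
\[
C_0\,\delta^{3/4}+2\Lambda\delta\leq\delta^{2/3}\qquad\text{for }0<\delta\leq c_0 .
\]
Let $x\in\supp A$ and $\mu(t)=|A\cap B_t(x)|$, so that $\mu>0$ on $(0,1]$. Suppose that $\mu(1)<c_0$.

For almost every $t\in(0,1)$, the set $F=A\setminus B_t(x)$ has $P(F)\leq L$ by (P4), and $|F|=M-\mu(t)$. Lemma~\ref{lem:refill} provides a set $A'=F\cup B$ of volume $M$ with $|A\triangle A'|\leq2\mu(t)$. By \eqref{eq:quasi},
\[
P(A)\leq P(F)+C_0\,\mu(t)^{3/4}+2\Lambda\mu(t)\leq P(F)+\mu(t)^{2/3}.
\]
Since $(36\pi)^{1/3}>4$, (P1) and (P4) now yield
\[
4\mu(t)^{2/3}\leq P(A\cap B_t(x))=P(A)-P(F)+2\mu'(t)\leq\mu(t)^{2/3}+2\mu'(t).
\]
Thus $(\mu^{1/3})'\geq1/2$ almost everywhere in $(0,1)$. Integrating gives $\mu(1)\geq1/8\geq c_0$, a contradiction.

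Finally, a disjoint family of unit balls centered in $\supp A$ has at most $M/c_0$ members. If the family is maximal, the concentric balls of radius $2$ cover $\supp A$.
\end{proof}

\section{The droplet structure of minimizers}\label{sec:structure}

Put $W:=\rho_{\max}-\rho\geq0$ and $\tE_\eta:=\E_\eta+M\rho_{\max}$. An admissible function has the form $v=\eta^{-3}\chi_{\eta A}$, where $A\subset X_\eta:=\RRR/\eta^{-1}\mathbb{Z}^3$ has volume $M$. In terms of $A$,
\begin{equation}\label{eq:blowup}
\tE_\eta(v)=P(A)+\int_A\int_A\eta\,G(\eta(x-y))\,dx\,dy+\int_AW(\eta x)\,dx ,
\end{equation}
and each of the three terms is nonnegative.

Let $k$ be either the kernel $\eta G(\eta\,\cdot)$ on $X_\eta$, with $\eta\leq1$, or the kernel $1/(4\pi|\cdot|)$ on $\RRR$. By \eqref{eq:green}, $|k(x)|\leq|x|^{-1}+C$. Hence $\int_A|k(x-y)|\,dy\leq C_M$ for all $x$ whenever $|A|\leq M$, with $C_M$ independent of $\eta$. It follows that
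\begin{equation}\label{eq:lip}
\Big|\int_A\int_Ak(x-y)\,dx\,dy-\int_{A'}\int_{A'}k(x-y)\,dx\,dy\Big|\leq2C_M|A\triangle A'|
\end{equation}
whenever $|A|,|A'|\leq M$.

We need three known properties of the liquid drop problem (compare \cite{CP,KM,LO}), and include their proofs.

\begin{lemma}\label{lem:e0}
Let $m,m'>0$.
\begin{itemize}
\item[(a)] Every minimizer for $e_0(m)$ is bounded.
\item[(b)] The infimum $e_0(m)$ may be taken over bounded sets.
\item[(c)] $e_0(m+m')\leq e_0(m)+e_0(m')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:lip}, a minimizer satisfies the hypotheses of Lemma~\ref{lem:density} with $X=\RRR$ and with $m$ in place of $M$.

(b) Let $|Z|=m$ and $\cG(Z)<\infty$, and put $Z_t=Z\cap B_t(0)$. By (P1), $P(Z\cup B_t(0))\geq P(B_t(0))$, so (P2) gives $P(Z_t)\leq P(Z)$. Hence $\cG(Z_t)\leq\cG(Z)$. With $\lambda_t=(m/|Z_t|)^{1/3}\geq1$, the bounded set $\lambda_tZ_t$ has volume $m$ and energy at most $\lambda_t^5\,\cG(Z)$. As $t\to\infty$ we have $\lambda_t\to1$.

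(c) Take bounded sets of volumes $m$ and $m'$, send them infinitely far apart, and use (b).
\end{proof}

The minimizers and all our competitors will have the following form.

\begin{defi}\label{def:config}
A \emph{droplet configuration} is a sequence of functions
\[
u_\eta=\sum_{i=1}^n\eta^{-3}\chi_{x^i_\eta+\eta U^i_\eta},\qquad\eta\to0,
\]
where $x^i_\eta\in\TTT$, the sets $U^i_\eta\subset B_R(0)\subset\RRR$ have finite perimeter, $n$ and $R$ are independent of $\eta$, and
\[
\sum_{i=1}^n|U^i_\eta|=M,\qquad|U^i_\eta|\to m^i>0,\qquad\frac{|x^i_\eta-x^j_\eta|}{\eta}\to\infty\quad(i\neq j).
\]
\end{defi}

For small $\eta$ the droplets lie at positive distance from each other, and $u_\eta$ is admissible.

\begin{lemma}\label{lem:structure}
Along a subsequence of any sequence $\eta\to0$, the minimizers $v_\eta$ form a droplet configuration, and each $U^i_\eta$ converges in $L^1$ to a set $\Omega_i\subset B_R(0)$ of volume $m^i$, with $\cG(\Omega_i)\leq\liminf\cG(U^i_\eta)$.
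\end{lemma}

\begin{proof}
Write $v_\eta=\eta^{-3}\chi_{\eta A_\eta}$. Comparison with a ball in \eqref{eq:blowup} bounds $P(A_\eta)$ uniformly. Minimality, \eqref{eq:lip} and the boundedness of $W$ give \eqref{eq:quasi} with a constant independent of $\eta$. By Lemma~\ref{lem:density}, $A_\eta$ is covered by a bounded number of balls of radius $2$, whose centers $a^k_\eta$ satisfy $|A_\eta\cap B_1(a^k_\eta)|\geq c_0$.

Pass to a subsequence along which the number of balls is constant and each distance $|a^k_\eta-a^l_\eta|$ has a limit in $[0,\infty]$. Call $k$ and $l$ equivalent if this limit is finite, and choose one center from each class, say $b^1_\eta,\dots,b^n_\eta$. Their mutual distances tend to infinity, and for some fixed $R\geq2$ the balls $B_R(b^i_\eta)$ cover $A_\eta$. Set
\[
x^i_\eta:=\eta\,b^i_\eta,\qquad U^i_\eta:=(A_\eta-b^i_\eta)\cap B_R(0),
\]
and regard $U^i_\eta$ as a subset of $\RRR$. For small $\eta$ we have $\sum_i|U^i_\eta|=M$, $|U^i_\eta|\geq c_0$ and $\sum_iP(U^i_\eta)=P(A_\eta)$. The remaining assertions follow from (P5) and \eqref{eq:lip}.
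\end{proof}

\section{Matching the upper and lower bounds}\label{sec:bounds}

Both bounds come from a single computation.

\begin{lemma}\label{lem:expansion}
Every droplet configuration satisfies
\begin{equation}\label{eq:exp1}
\tE_\eta(u_\eta)=\sum_{i=1}^n\cG(U^i_\eta)+(1+o(1))\sum_{i\neq j}\frac{\eta\,m^im^j}{4\pi|x^i_\eta-x^j_\eta|}+\int_{\TTT}Wu_\eta\,dx+O(\eta).
\end{equation}
If also $x^i_\eta\to0$ for every $i$, then, with $p_\eta:=\eta^{-1/3}(x^1_\eta,\dots,x^n_\eta)$,
\begin{equation}\label{eq:exp2}
\tE_\eta(u_\eta)=\sum_{i=1}^n\cG(U^i_\eta)+(1+o(1))\,\eta^{2/3}\,\F_{m^1,\dots,m^n}(p_\eta)+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, replacing $G(x-y)$ by $1/(4\pi|x-y|)$ changes the energy by at most $CM^2\eta$. After this replacement, the perimeter and the self-interaction of the $i$-th droplet add up to $\cG(U^i_\eta)$. If $x$ lies in the $i$-th droplet and $y$ in the $j$-th, with $i\neq j$, then $|x-y|$ differs from $|x^i_\eta-x^j_\eta|$ by at most $2R\eta=o(|x^i_\eta-x^j_\eta|)$. This proves \eqref{eq:exp1}.

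If $x^i_\eta\to0$, then (H3) gives, uniformly on the $i$-th droplet,
\[
W(x)=(1+o(1))\,q(x)=(1+o(1))\,q(x^i_\eta)+O(\eta).
\]
Hence $\int Wu_\eta\,dx=(1+o(1))\sum_im^iq(x^i_\eta)+O(\eta)$. All terms of $\F_{m^1,\dots,m^n}$ are nonnegative, so the factors $1+o(1)$ can be combined, and \eqref{eq:exp2} follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence $\eta\to0$, pass to the subsequence of Lemma~\ref{lem:structure}, and write $\F=\F_{m^1,\dots,m^n}$. That lemma already gives
\begin{equation}\label{eq:L1}
\Big\|v_\eta-\sum_{i=1}^n\eta^{-3}\chi_{x^i_\eta+\eta\Omega_i}\Big\|_{L^1(\TTT)}\leq\sum_{i=1}^n|U^i_\eta\triangle\Omega_i|\longrightarrow0 .
\end{equation}

\step{1} The droplets are optimal and approach the origin.
Let $Z\subset\RRR$ be a bounded set of finite perimeter and volume $M$. Applying \eqref{eq:exp2} to the competitor $\eta^{-3}\chi_{\eta Z}$ gives
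\begin{equation}\label{eq:up1}
\tE_\eta(v_\eta)\leq\cG(Z)+O(\eta).
\end{equation}
By Lemma~\ref{lem:e0}(b), $\limsup\tE_\eta(v_\eta)\leq e_0(M)$. Now apply \eqref{eq:exp1} to $v_\eta$ and drop the nonnegative interaction term. Together with Lemma~\ref{lem:e0}(c), this yields
\[
e_0(M)\leq\sum_ie_0(m^i)\leq\sum_i\cG(\Omega_i)\leq\sum_i\cG(\Omega_i)+\limsup_{\eta\to0}\int_{\TTT}Wv_\eta\,dx\leq e_0(M).
\]
Equality must hold throughout. So each $\Omega_i$ is a minimizer for $e_0(m^i)$, and
\begin{equation}\label{eq:split}
\sum_i\cG(\Omega_i)=e_0(M),\qquad\int_{\TTT}Wv_\eta\,dx\longrightarrow0 .
\end{equation}
The $i$-th droplet lies in $B_{R\eta}(x^i_\eta)$ and its mass tends to $m^i>0$. Since $W$ is continuous and vanishes only at the origin, \eqref{eq:split} forces $x^i_\eta\to0$. Thus $\supp v_\eta$ shrinks to the origin along the subsequence. The original sequence was arbitrary, so (i) follows.

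\step{2} The lower bound.
The volumes $|U^i_\eta|$ add up to exactly $M$, so $\sum_i\cG(U^i_\eta)\geq e_0(M)$ by Lemma~\ref{lem:e0}(c). By Step 1, \eqref{eq:exp2} applies to $v_\eta$. Hence
\begin{equation}\label{eq:low}
\tE_\eta(v_\eta)\geq e_0(M)+(1+o(1))\,\eta^{2/3}\,\F(p_\eta)-C\eta .
\end{equation}

\step{3} The case $M\in\Izero$.
By Lemma~\ref{lem:e0}(a), we may take $Z$ in \eqref{eq:up1} to be a minimizer for $e_0(M)$. Comparison with \eqref{eq:low} gives $\F(p_\eta)\leq C\eta^{1/3}$. In particular $q(\eta^{-1/3}x^i_\eta)\leq C\eta^{1/3}$, that is, $|x^i_\eta|\leq C\eta^{1/2}$ for every $i$. If $n\geq2$, then all components of $p_\eta$ tend to $0$, and the Coulomb part of $\F(p_\eta)$ tends to infinity, a contradiction. So $n=1$, and (ii) follows from \eqref{eq:L1} with $\Omega=\Omega_1$ and $y_\eta=x^1_\eta$.

\step{4} The case $M\notin\Izero$.
Now $n\geq2$, since otherwise $\Omega_1$ would be a minimizer for $e_0(M)$. Let $p=(p_1,\dots,p_n)$ be any distinct points of $\RRR$, and use the competitor $\sum_i\eta^{-3}\chi_{\eta^{1/3}p_i+\eta\Omega_i}$. By \eqref{eq:exp2} and \eqref{eq:split},
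\begin{equation}\label{eq:up2}
\tE_\eta(v_\eta)\leq e_0(M)+\eta^{2/3}\,\F(p)+o(\eta^{2/3}).
\end{equation}
Comparison with \eqref{eq:low} gives $\limsup\F(p_\eta)\leq\inf\F$. A bound on $\F$ keeps the points bounded and bounded away from each other. So, along a further subsequence, $p_\eta$ converges to an $n$-tuple $(x_1,\dots,x_n)$ of distinct points, which minimizes $\F$ by continuity. The expansion of $\E_\eta(v_\eta)$ follows from \eqref{eq:low} and from \eqref{eq:up2} with $p=(x_1,\dots,x_n)$. Together with \eqref{eq:L1} and Step 1, this proves (iii).
\end{proof}

\section{Sharper conclusions and degenerate maxima}\label{sec:further}

The proof gives slightly more than Theorem~\ref{thm:main}.

\begin{remark}\label{rem:drift}
In (ii) one has $|y_\eta|\leq C\eta$. Indeed, translating the single droplet to the origin changes only the confinement term, so minimality gives
\[
\int_{U^1_\eta}W(y_\eta+\eta\xi)\,d\xi\leq\int_{U^1_\eta}W(\eta\xi)\,d\xi\leq C\eta^2 .
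\]
By (H3), the left side is at least $c\,(|y_\eta|-R\eta)_+^2$ for some $c>0$.
\end{remark}

\begin{remark}
In (iii) the number of droplets and their masses are optimal too, in the following sense. Let $\tilde m^1,\dots,\tilde m^k\in\Izero$ have sum $M$ and satisfy $\sum_je_0(\tilde m^j)=e_0(M)$. The corresponding minimizers are bounded by Lemma~\ref{lem:e0}(a), so they can replace the $\Omega_i$ in \eqref{eq:up2}. Hence $\F_{m^1,\dots,m^n}(x_1,\dots,x_n)\leq\inf\F_{\tilde m^1,\dots,\tilde m^k}$.
\end{remark}

Finally, consider the degenerate maxima of \cite[Section 5]{ABCT}. There (H3) is replaced by $W(x)=q(x)+o(|x|^\gamma)$, with $q(x)=\rho_1|x|^\gamma$, $\rho_1>0$ and $\gamma>2$. Sections~\ref{sec:density} and~\ref{sec:structure} and formula \eqref{eq:exp1} do not use (H3). The proof of \eqref{eq:exp2} uses only that $W/q\to1$ at the origin and that $q$ is nonnegative, locally Lipschitz and homogeneous. So \eqref{eq:exp2} holds with $p_\eta=\eta^{-1/(\gamma+1)}(x^1_\eta,\dots,x^n_\eta)$ and with $\eta^{\gamma/(\gamma+1)}$ in place of $\eta^{2/3}$. Since $\eta=o(\eta^{\gamma/(\gamma+1)})$, Steps 1--4 go through with these scales. Step 3 now gives $|y_\eta|\leq C\eta^{1/\gamma}$, and the argument of Remark~\ref{rem:drift}, with exponent $\gamma$, improves this to $|y_\eta|\leq C\eta$. Thus Theorem~\ref{thm:main} remains true, with length scale $\eta^{1/(\gamma+1)}$ and energy scale $\eta^{\gamma/(\gamma+1)}$ in (iii).

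\end{document}
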